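\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,esint}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\di}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\MM}{\mathscr{M}}

\begin{document}

\title{\textbf{Curvature concentration, resonance and the conformal quermassintegral inequalities without conformal flatness}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The conformal quermassintegral inequalities of Guan, Viaclovsky and Wang bound the total $\sigma_k$-curvature of a closed, $k$-admissible, locally conformally flat $n$-manifold, $k\ge n/2$, by its total $\sigma_l$-curvature, $1\le l<k$. For $k=2$, conformal flatness is known to be unnecessary. We show that in every other case it cannot be removed: for $k\ge3$ the inequalities fail with any constant, on every closed manifold carrying a $k$-admissible metric, and even among metrics on the sphere with positive curvature operator. In particular, Gursky's bound for the total $\sigma_2$-curvature in dimension four has no analogue for $\sigma_{n/2}$ when $n\ge6$. We also find the local threshold: the sharp inequalities hold in a $C^3$ neighbourhood of each positive Einstein metric, and for $k\ge3$ they fail in each of its $C^{2,\alpha}$ neighbourhoods, $\alpha<1$.
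\end{abstract}

\noindent\textbf{MSC2020}: 53C21, 53C18, 53C20.

\noindent\textbf{Keywords:} Schouten tensor, $\sigma_k$-curvature, quermassintegral inequalities, almost Schur lemma, laminates.

\section{Introduction}

The elementary symmetric functions of the Schouten tensor
\[
A_g=\frac1{n-2}\Big(\Ric-\frac{R}{2(n-1)}\,g\Big)
\]
play in conformal geometry a role similar to that of the higher order mean curvatures in convex geometry. Their systematic study began with Viaclovsky \cite{V}. Write $\sigma_k(A_g)$ for the $k$-th elementary symmetric function of the eigenvalues of $g^{-1}A_g$, and call $g$ \emph{$k$-admissible} if $\sigma_1(A_g),\dots,\sigma_k(A_g)$ are everywhere positive. For such a metric we set
\[
\MM_k(g)=\bigg(\binom nk^{-1}\fint_M\sigma_k(A_g)\,\di v_g\bigg)^{1/k},
\]
where $\fint$ denotes the average. Throughout the paper, \emph{manifolds are closed, connected and of dimension $n\ge3$, and metrics are smooth.}

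The counterpart of the Alexandrov--Fenchel inequalities was found by Guan \& Wang \cite{GW} and Guan, Viaclovsky \& Wang \cite{GVW}. If $g$ is $k$-admissible with $k\ge n/2$ and \emph{locally conformally flat}, then the \emph{conformal quermassintegral inequalities}
\begin{equation}\label{eq_quermass}
\MM_k(g)\le\MM_l(g),\qquad 1\le l<k,
\end{equation}
hold, with equality on spherical space forms. The statement makes sense for every $k$-admissible metric, and all positive Einstein metrics give equality. The question whether conformal flatness is needed goes back to those papers. For $k=2$ it is not:
\begin{itemize}
\item Gursky \cite{G}: if $n=4$, then $\MM_2\le\MM_1$ for every $2$-admissible metric. Moreover, $\int_M\sigma_2(A_g)\le4\pi^2$, the value on the round sphere.
\item Andrews (see \cite[Appendix B]{CLN}) and De Lellis \& Topping \cite{DT}: in every dimension, $\Ric\ge0$ implies the almost Schur inequality. As observed by Ge \& Wang \cite{GeW4}, this is equivalent to $\binom n2^{-1}\fint\sigma_2(A_g)\le\MM_1^2$.
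\item Ge \& Wang \cite{GeW4,GeW3}: if $n\in\{3,4\}$, the last inequality only requires $R\ge0$.
\end{itemize}
Since $k$-admissibility with $k\ge n/2$ implies $\Ric>0$ by \cite{GVW}, one might expect the same for larger $k$. Related inequalities and their stability are studied in \cite{CH,GWX} and, more recently, in \cite{GWW,KP,P}. However, to our knowledge the validity of \eqref{eq_quermass} for general metrics had not been decided for any $k\ge3$. We settle all of these cases.

\begin{theorem}\label{teo_main}
Let $3\le k\le n$, and let $(M^n,g_0)$ be $k$-admissible. Then there are $k$-admissible metrics $g_j$, converging to $g_0$ in $C^1$, such that
\[
\frac{\MM_k(g_j)}{\MM_l(g_j)}\longrightarrow\infty\qquad\text{for each }1\le l<k.
\]
If $g_0$ has positive Schouten tensor, positive curvature operator, or both, then the $g_j$ can be chosen with the same properties.
\end{theorem}

Thus, in the range $k\ge n/2$, inequality \eqref{eq_quermass} extends to all $k$-admissible metrics if and only if $k=2$. The construction also determines which power of $\sigma_k$ is controlled by the total scalar curvature.

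\begin{corollary}\label{cor_exponent}
Let $n/2\le k\le n$ and $p>0$, and assume that $M^n$ carries a $k$-admissible metric. If $p\le2$, every $k$-admissible metric on $M$ satisfies
\begin{equation}\label{eq_Lp}
\bigg(\fint_M\Big[\tbinom nk^{-1}\sigma_k(A_g)\Big]^{p/k}\bigg)^{1/p}\le\MM_1(g).
\end{equation}
If $p>2$, the ratio of the left-hand side to the right-hand side is unbounded.
\end{corollary}

The first assertion follows at once from \cite{DT}; the new one is the second. The scale invariant exponent is $p=n/2$, and we deduce that Gursky's bound does not extend to higher dimensions.

\begin{corollary}\label{cor_total}
For $n\ge5$ there are metrics $g_j$ on $\mathbb S^n$, with positive curvature operator and positive Schouten tensor, such that
\[
\int_{\mathbb S^n}\sigma_k(A_{g_j})^{\frac n{2k}}\,\di v_{g_j}\longrightarrow\infty\qquad\text{for each }1\le k\le n.
\]
In particular, if $n\ge6$ is even, the total $\sigma_{n/2}$-curvature is unbounded on this class of metrics.
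\end{corollary}

\begin{remark}
For locally conformally flat metrics, the total $\sigma_{n/2}$-curvature is a fixed multiple of the Euler characteristic \cite{V}. Also, sharp volume bounds under a \emph{pointwise} lower bound on $\sigma_k$ are available without conformal flatness, see Gursky \& Viaclovsky \cite{GV} and Lai \cite{L}. By Corollary \ref{cor_total}, for $n\ge5$ these cannot be strengthened to bounds on $\int\sigma_k^{n/2k}$.
\end{remark}

\subsection*{The inequalities near Einstein metrics}

The metrics in Theorem \ref{teo_main} have unbounded curvature, which leaves open the possibility that \eqref{eq_quermass} holds under a pinching condition. It turns out that the answer depends on one derivative of the curvature.

\begin{theorem}\label{teo_local}
Let $(M^n,g_0)$ be Einstein with positive scalar curvature.
\begin{itemize}
\item[(i)] Every metric $g$ in a suitable $C^3$ neighbourhood of $g_0$ satisfies
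\[
\MM_1(g)\ge\MM_2(g)\ge\dots\ge\MM_n(g),
\]
and all the inequalities are strict unless $g$ is Einstein.
\item[(ii)] There are $n$-admissible metrics $g_j$, bounded in $C^3$ and converging to $g_0$ in $C^{2,\alpha}$ for every $\alpha<1$, such that
\[
\MM_2(g_j)<\MM_1(g_j)<\MM_3(g_j)<\dots<\MM_n(g_j).
\]
\end{itemize}
\end{theorem}

\begin{remark}
Taking $g_0$ round in (ii), we see that no pinching of the curvature operator implies \eqref{eq_quermass} for any $k\ge3$. Part (i) needs no stability assumption on $g_0$. Comparison results of a different type, under a pointwise bound on $\sigma_k$ and near strictly stable Einstein metrics, were obtained by Chen, Shan \& Ye \cite{CSY}.
\end{remark}

\subsection*{Ideas of the proofs}

On a locally conformally flat manifold $A_g$ is a Codazzi tensor, so at high frequency it behaves like a Hessian, and every $\sigma_k$ of a Hessian is a divergence up to lower order terms. For a general metric only the contracted Bianchi identity remains. This is enough to handle $\sigma_2$. For $k\ge3$ we exploit the additional freedom in two ways.
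\begin{itemize}
\item In Theorem \ref{teo_conc}, a first oscillation makes \emph{one} eigenvalue of $A_g$ of size $L$ on a set of volume about $L^{-1}$. Inside that set, a much faster and non-conformal oscillation makes \emph{all} the eigenvalues of size $L$ on a set of volume about $L^{-2}$. Successive corrugations go back to Nash \cite{N}, and the use of laminates to disprove integral estimates is familiar from the calculus of variations, see Conti, Faraco \& Maggi \cite{CFM}.
\item In Theorem \ref{teo_res}, two conformal waves interact with a transverse trace-free wave through the cubic term in the expansion of $\sigma_k$. The device of three waves with phases $x_1$, $x_2$, $x_1+x_2$ is borrowed from \v Sver\'ak's counterexample \cite{S}.
\end{itemize}
The positive result, Theorem \ref{teo_pinch}, starts from the auxiliary Poisson equation used in \cite{DT}. It shows that, under a smallness assumption, the deficit in the almost Schur inequality dominates all the terms of higher degree.

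Section \ref{sec_prelim} collects the integral identities and the curvature of an oscillating metric. The three theorems just mentioned are proved in Section \ref{sec_main}, and the results stated above are deduced in Section \ref{sec_appl}.

\section{Integral identities and oscillating metrics}\label{sec_prelim}

For a symmetric $2$-tensor $B$, in an orthonormal frame and with summation over repeated indices,
\begin{equation}\label{eq_delta}
m!\,\sigma_m(B)=\delta^{i_1\dots i_m}_{j_1\dots j_m}B_{i_1j_1}\cdots B_{i_mj_m}.
\end{equation}
The Newton tensor $T_{m-1}(B)$ is the gradient of $\sigma_m$ at $B$. If $B$ is diagonal, so is $T_{m-1}(B)$, and its $i$-th entry is $\sigma_{m-1}$ of the entries of $B$ other than the $i$-th. We use two standard properties of the open cone $\Gamma_k=\{\sigma_1>0,\dots,\sigma_k>0\}$. It is preserved by the addition of non-negative tensors, and on it $\big[\binom nm^{-1}\sigma_m\big]^{1/m}$ is non-increasing in $m\le k$ (Maclaurin's inequalities).

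If $\MM_1(g)=\frac1n\fint\tr A_g$ is positive, we define
\[
S=\frac{A_g}{\MM_1(g)}-g,\qquad s_m=\binom nm^{-1}\fint_M\sigma_m(S).
\]
Then $s_1=0$, and expanding $\sigma_k(g+S)$ gives
\begin{equation}\label{eq_expansion}
\Big(\frac{\MM_k(g)}{\MM_1(g)}\Big)^k=1+\sum_{m=2}^k\binom km s_m .
\end{equation}

The first identity below is a flexible form of the computation in \cite{DT}, see also \cite{CH} for related formulas. The estimate that follows it is a standard consequence of the divergence structure of Hessian operators, cf. \cite{R}.

\begin{proposition}\label{prop_identities}
Let $u\in C^\infty(M)$ and write $S=\nabla^2u+D$. Then
\begin{equation}\label{eq_sigma2}
\int_M\sigma_2(S)=\int_M\sigma_2(D)-\frac12\int_M\Ric(\nabla u,\nabla u).
\end{equation}
Moreover, for $2\le m\le n$,
\begin{equation}\label{eq_reilly}
\Big|\int_M\sigma_m(\nabla^2u)\Big|\le C(n)\int_M|\Rm|\,|\nabla^2u|^{m-2}|\nabla u|^2 .
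\end{equation}
\end{proposition}

\begin{proof}
The contracted Bianchi identity reads $\diver A_g=\di\tr A_g$, so $T_1(S)=(\tr S)g-S$ is divergence free. Hence the middle term in
\[
\sigma_2(D)=\sigma_2(S)-\langle T_1(S),\nabla^2u\rangle+\sigma_2(\nabla^2u)
\]
integrates to zero. Bochner's formula gives $2\int\sigma_2(\nabla^2u)=\int\Ric(\nabla u,\nabla u)$, and \eqref{eq_sigma2} follows. Next, by \eqref{eq_delta} and an integration by parts,
\[
m!\int_M\sigma_m(\nabla^2u)=-(m-1)\int_M\delta^{i_1\dots i_m}_{j_1\dots j_m}\,u_{j_1}(\nabla_{i_1}u_{i_2j_2})\,u_{i_3j_3}\cdots u_{i_mj_m}.
\]
Only the part of $\nabla_{i_1}u_{i_2j_2}$ which is skew in $i_1,i_2$ contributes. By the Ricci identity it is bounded by $C|\Rm||\nabla u|$.
\end{proof}

We regard $\Rm$ as a $(0,4)$-tensor, with $R_{ijij}$ the sectional curvatures in an orthonormal frame, and also as a quadratic form on $\Lambda^2TM$. For a $1$-form $\theta$ we write $\theta^2=\theta\otimes\theta$. The Kulkarni--Nomizu product is
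\[
(a\odot b)_{ijkl}=a_{ik}b_{jl}+a_{jl}b_{ik}-a_{il}b_{jk}-a_{jk}b_{il},
\]
and its Ricci contraction is
\begin{equation}\label{eq_contraction}
(\tr a)\,b+(\tr b)\,a-ab-ba.
\end{equation}

\begin{proposition}\label{prop_wave}
Let $g$ be a metric, $U$ a coordinate domain, $\rho\in C^\infty(U)$, and $b$ a smooth symmetric $2$-tensor with compact support in $U$. Let $\phi$ be a smooth periodic function on $\mathbb R$ with zero mean, and let $\Phi$ be periodic with $\Phi''=\phi$. For $t\in(0,1]$ and large $\lambda$, the metric
\[
g'=g-2t\lambda^{-2}\Phi(\lambda\rho)\,b
\]
satisfies $\|g'-g\|_{C^j}\le Ct\lambda^{j-2}$ for $0\le j\le3$, and
\[
\big|\Rm_{g'}-\Rm_g-t\,\phi(\lambda\rho)\,\di\rho^2\odot b\big|\le Ct\lambda^{-1},
\]
where $C$ does not depend on $t$ or $\lambda$.
\end{proposition}

\begin{proof}
The first bound is immediate. In coordinates,
\[
R_{ijkl}=\tfrac12\big(\partial_j\partial_kg_{il}+\partial_i\partial_lg_{jk}-\partial_i\partial_kg_{jl}-\partial_j\partial_lg_{ik}\big)+F_{ijkl}(g,\partial g)
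\]
with $F$ smooth. In passing from $g$ to $g'$, the last term changes by $O(t/\lambda)$, while
\[
\partial_i\partial_k(g'-g)_{jl}=-2t\,\phi(\lambda\rho)\,\rho_i\rho_k\,b_{jl}+O(t/\lambda).
\]
Substituting gives the claim.
\end{proof}

\begin{notation}\label{not_chart}
Given $(M,g_0)$, we fix Fermi coordinates $(x_1,\dots,x_n)$ on a small open set $U$, with $x_1$ the signed distance from a piece of hypersurface. Thus $|\di x_1|=1$ and $\langle\di x_1,\di x_2\rangle=0$ with respect to $g_0$. We put
\[
\theta_1=\di x_1,\qquad\theta_2=\frac{\di x_2}{|\di x_2|},\qquad\Pi=g_0-\theta_1^2-\theta_2^2 .
\]
We also fix $\chi\in C_c^\infty(U)$ with $0\le\chi\le1$ and $\chi=1$ on a non-empty open set $U_0$. Recall that, for $f\in L^1(U)$ and a bounded, measurable, doubly periodic function $G$ with mean $\bar G$,
\begin{equation}\label{eq_average}
\int_Uf\,G(\lambda x_1,\lambda x_2)\,\di v_{g_0}\longrightarrow\bar G\int_Uf\,\di v_{g_0}\qquad\text{as }\lambda\to\infty .
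\end{equation}
\end{notation}

\section{Concentration, pinching and resonance}\label{sec_main}

Our first result concentrates the whole Schouten tensor on a small set, while almost preserving lower curvature bounds. We write $I=\frac12g_0\odot g_0$ for the metric induced by $g_0$ on $\Lambda^2TM$.

\begin{theorem}\label{teo_conc}
Given $(M^n,g_0)$ and $\eps\in(0,1)$, there are constants $c,C>0$ with the following property. For each $L\ge1$ and $\delta>0$ there is a metric $g$ with $\|g-g_0\|_{C^1}\le\delta$ such that
\begin{itemize}
\item[(i)] $\Rm_g\ge\Rm_{g_0}-2\eps I$ and $A_g\ge A_{g_0}-2\eps g_0$ on $M$;
\item[(ii)] $A_g\ge(cL-C)\,g$ on a set of volume at least $cL^{-2}$;
\item[(iii)] $\displaystyle\int_M|\sigma_m(A_g)|\,\di v_g\le C(1+L^{m-2})$ for $1\le m\le n$.
\end{itemize}
\end{theorem}

\begin{proof}
Norms and volumes refer to $g_0$, and $c,C$ depend only on $(M,g_0)$ and $\eps$. Choose a smooth $1$-periodic function $0\le\zeta\le1$ which equals $1$ on an open interval $J$ of length $\eps/(4L)$ and has mean $\bar\zeta\le\eps/(2L)$. Then $\phi=L(\zeta-\bar\zeta)/(1-\bar\zeta)$ has zero mean and satisfies
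\[
-\eps\le\phi\le L,\qquad\phi=L\ \text{ on }J,\qquad\int_0^1|\phi|\le2\eps .
\]
Let $\eta\in(0,\delta)$ be a small number, to be chosen depending on $L$.

\smallskip
\noindent\emph{First oscillation.} Apply Proposition \ref{prop_wave} to $g_0$ with $t=1$, $\rho=x_1$ and $b=\chi g_0$, and call $g_1$ the resulting metric. Set
\[
p=\chi\,\phi(\lambda x_1),\qquad U_1=\{x\in U_0:\lambda x_1\in J+\mathbb Z\},
\]
so that $p=L$ on the open set $U_1$. By \eqref{eq_average} we can fix $\lambda$ so large that
\[
\|g_1-g_0\|_{C^1}+\big\|\Rm_{g_1}-\Rm_{g_0}-p\,\theta_1^2\odot g_0\big\|_{C^0}\le\frac\eta2,\qquad
\frac cL\le|U_1|\le\frac CL,\qquad\int_M|p|\le C .
\]

\noindent\emph{Second oscillation.} Pick $\chi_1\in C_c^\infty(U_1)$ with $0\le\chi_1\le1$ and $\chi_1=1$ on an open set $U_1'$ of volume at least $|U_1|/2$. Apply Proposition \ref{prop_wave} to the now fixed metric $g_1$, with $t=1$, $\rho=x_2$, $b=\chi_1|\di x_2|^{-2}\Pi$ and frequency $\mu$, and call $g$ the resulting metric. Set
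\[
q=\chi_1\,\phi(\mu x_2),\qquad U_2=\{x\in U_1':\mu x_2\in J+\mathbb Z\}.
\]
For large $\mu$ we have $\|g-g_0\|_{C^1}\le\eta$ and
\begin{equation}\label{eq_Rm}
\big|\Rm_g-\Rm_{g_0}-p\,\theta_1^2\odot g_0-q\,\theta_2^2\odot\Pi\big|\le\eta,
\end{equation}
and \eqref{eq_average} gives
\begin{equation}\label{eq_q}
|U_2|\ge\frac c{L^2},\qquad\int_M|q|\le3|U_1|\le\frac CL .
\end{equation}
Note that $p$ and $q$ take values in $[-\eps,L]$, that $p=L$ wherever $q\ne0$, and that $p=q=L$ on $U_2$.

\smallskip
\noindent\emph{Curvature estimates.} By \eqref{eq_contraction}, the Schouten tensor of $\theta_1^2\odot g_0$ with respect to $g_0$ is $\theta_1^2$. The tensor $\theta_2^2\odot\Pi$ has Ricci contraction $(n-2)\theta_2^2+\Pi$ and scalar curvature $2(n-2)$, so its Schouten tensor is
\[
Z=-\frac1{n-1}\,\theta_1^2+\frac{n-2}{n-1}\,\theta_2^2+\frac1{(n-1)(n-2)}\,\Pi .
\]
Since $|\Rm_g|\le CL$, contracting with $g$ instead of $g_0$ produces an error of at most $CL\eta$. We choose $\eta$ so small that $\frac12g_0\le g\le2g_0$, that the error in \eqref{eq_Rm} is at most $\eps I$ as a quadratic form, and that
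\begin{equation}\label{eq_A}
\big|A_g-A_{g_0}-p\,\theta_1^2-q\,Z\big|\le\eps .
\end{equation}

Let $\{e_i\}$ be a $g_0$-orthonormal frame with $e_1,e_2$ dual to $\theta_1,\theta_2$. The forms $\theta_1^2\odot g_0$ and $\theta_2^2\odot\Pi$ correspond to the projections onto the mutually orthogonal spaces spanned by $\{e_1\wedge e_j\}_{j\ge2}$ and $\{e_2\wedge e_j\}_{j\ge3}$. As $p,q\ge-\eps$, the first inequality in (i) follows from \eqref{eq_Rm}.

For the second, observe that $p\,\theta_1^2+qZ\ge-\eps g_0$ where $q=0$. The same holds where $q<0$, because there $p=L$ and $Z\le g_0$. Where $q>0$ we have $p=L\ge q$, hence
\begin{equation}\label{eq_full}
p\,\theta_1^2+qZ\ge q\,(\theta_1^2+Z)\ge\frac q{(n-1)(n-2)}\,g_0 .
\end{equation}
In view of \eqref{eq_A}, this proves (i). Evaluating \eqref{eq_full} on $U_2$ and using \eqref{eq_q} proves (ii).

Finally, by \eqref{eq_A} the tensor $A_g$ is the sum of $p\,\theta_1^2$, which has rank at most one, and of a tensor of norm at most $C(1+|q|)$. Since $\sigma_m$ is affine in rank one directions and $|p|,|q|\le L$,
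\[
|\sigma_m(A_g)|\le C(1+|q|)^m+C|p|(1+|q|)^{m-1}\le C\big(1+|p|+L^{m-1}|q|\big).
\]
Integrating and using $\int|p|\le C$ together with \eqref{eq_q}, we obtain (iii).
\end{proof}

\begin{remark}
If the second oscillation were conformal as well, $Z$ would be replaced by $\theta_2^2$, and only two eigenvalues of $A_g$ would be large on $U_2$. The gain comes from the positive coefficient of $\Pi$ in $Z$.
\end{remark}

We next give a sufficient condition for the whole chain of inequalities, with a constant depending only on the dimension. Here $W$ is the Weyl tensor.

\begin{theorem}\label{teo_pinch}
There are $\eps_n,c_n>0$, depending only on $n$, with the following property. Let $(M^n,g)$ be scaled so that $\MM_1(g)=1$, and assume that $S=A_g-g$ satisfies
\begin{equation}\label{eq_pinch}
(1+|W|)\,|S|+|\nabla S|\le\eps_n\qquad\text{on }M.
\end{equation}
Then $g$ is $n$-admissible and
\[
\MM_{k-1}(g)-\MM_k(g)\ge c_n\fint_M|S|^4\qquad\text{for }2\le k\le n .
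\]
\end{theorem}

\begin{proof}
Write $\eps=\eps_n$; all constants depend only on $n$. For small $\eps$ we have $A_g>0$, $\Ric=(n-2)A_g+(\tr A_g)g\ge g$ and, since $\Rm=W+A_g\odot g$, also $|\Rm||S|\le C\eps$. As $\tr S$ has zero mean, we can solve $\Delta u=\tr S$. Then $D=S-\nabla^2u$ is trace free, so $\sigma_2(D)=-\frac12|D|^2$, and \eqref{eq_sigma2} yields
\begin{equation}\label{eq_deficit}
\fint_M\sigma_2(S)\le-\frac12\,\mathcal E,\qquad\text{where}\quad\mathcal E=\fint_M\big(|D|^2+|\nabla u|^2\big).
\end{equation}
Integrating by parts and using \eqref{eq_pinch},
\[
\fint|S|^4=\fint|S|^2\langle S,D\rangle-\fint\big\langle\diver(|S|^2S),\nabla u\big\rangle\le C\eps\fint|S|^2\big(|D|+|\nabla u|\big).
\]
Hence, by the Cauchy--Schwarz inequality,
\begin{equation}\label{eq_L4}
\fint_M|S|^4\le C\eps^2\,\mathcal E .
\end{equation}

Now let $3\le m\le n$, and set
\[
P_{ijkl}=\delta^{i\,k\,i_3\dots i_m}_{j\,l\,j_3\dots j_m}S_{i_3j_3}\cdots S_{i_mj_m},
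\]
so that $m!\,\sigma_m(S)=P_{ijkl}S_{ij}S_{kl}$. The tensor $P$ is skew in $i,k$. Because $m\ge3$ and $|S|\le1$, it satisfies $|P|\le C|S|$ and $|\nabla P|\le C|\nabla S|$. By the symmetries of the Kronecker symbol, $\nabla_i(P_{ijkl}S_{kl})=(m-1)P_{ijkl}\nabla_iS_{kl}$. Substituting $S=\nabla^2u+D$ twice, and integrating by parts each time, we get
\begin{align*}
m!\fint\sigma_m(S)&=\fint P_{ijkl}D_{ij}S_{kl}-(m-1)\fint u_jP_{ijkl}\nabla_iS_{kl}\\
&=\fint P_{ijkl}D_{ij}S_{kl}-(m-1)\fint u_jP_{ijkl}\nabla_iu_{kl}+(m-1)\fint D_{kl}\nabla_i(u_jP_{ijkl}).
\end{align*}
In the middle term we apply the Ricci identity, and in the last one we use $|\nabla^2u|\le|S|+|D|$. This gives
\[
\Big|\fint\sigma_m(S)\Big|\le C\fint\Big(|S|^2|D|+|\Rm||S||\nabla u|^2+|S||D|^2+|\nabla S||D||\nabla u|\Big)\le C\eps\,\mathcal E,
\]
where the first summand is estimated by \eqref{eq_L4}.

Comparing with \eqref{eq_deficit}, we have $s_2\le0$ and $|s_m|\le C\eps|s_2|$ for $m\ge3$. Since also $|s_2|\le C\eps^2$, identity \eqref{eq_expansion} becomes
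\[
\MM_k(g)=1-\Big(\frac{k-1}2+O(\eps)\Big)|s_2| .
\]
For small $\eps$ we conclude that $\MM_{k-1}(g)-\MM_k(g)\ge\frac14|s_2|$, and the result follows from \eqref{eq_deficit} and \eqref{eq_L4}.
\end{proof}

The smallness of $\nabla S$ in \eqref{eq_pinch} cannot be weakened to boundedness, as we now show.

\begin{theorem}\label{teo_res}
Let $(M^n,g_0)$ be Einstein with positive scalar curvature. There are a constant $\kappa>0$ and metrics $g_\lambda$, defined for large $\lambda$, such that $\|g_\lambda-g_0\|_{C^j}=O(\lambda^{j-3})$ for $0\le j\le3$ and
\begin{equation}\label{eq_res}
\frac{\MM_k(g_\lambda)}{\MM_1(g_\lambda)}=1+\kappa\,(k-1)(2k-5)\,\lambda^{-4}+o(\lambda^{-4})\qquad\text{for }1\le k\le n .
\end{equation}
\end{theorem}

\begin{proof}
Scale $g_0$ so that $A_{g_0}=g_0$, that is, $\Ric=2(n-1)g_0$. We use Notation \ref{not_chart}. Let $\rho=x_1+x_2$, let $\omega$ be a smooth unit $1$-form in the span of $\theta_1,\theta_2$ which is orthogonal to $\di\rho$, and put
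\[
E=\Pi-(n-2)\,\omega^2 .
\]
Then $E$ is trace free, $E(\nabla\rho,\cdot)=0$ and $\langle E,\Pi\rangle=n-2$. By \eqref{eq_contraction}, the Schouten tensor of $\di\rho^2\odot E$ is $|\di\rho|^2E/(n-2)$.

Fix $\Lambda>0$, to be chosen at the end; the error terms below may depend on it. Apply Proposition \ref{prop_wave} to $g_0$ with $\phi=\cos$, $t=\lambda^{-2}$ and $b=(n-2)\Lambda\chi|\di\rho|^{-2}E$. We obtain a metric $\hat g$ with $\|\hat g-g_0\|_{C^j}=O(\lambda^{j-4})$ and
\[
A_{\hat g}=g_0+\Lambda\lambda^{-2}\chi\cos(\lambda\rho)\,E+O(\lambda^{-3}).
\]
Now make the conformal change
\[
g=g_\lambda=e^{-2u}\hat g,\qquad u=-\Lambda\lambda^{-3}\chi\,\big(\cos\lambda x_1+\cos\lambda x_2\big).
\]
The stated bounds on $g_\lambda-g_0$ are clear. With $\nabla$ the connection of $g$, we have
\begin{align*}
\di u&=\Lambda\lambda^{-2}\chi\,\big(\sin(\lambda x_1)\,\di x_1+\sin(\lambda x_2)\,\di x_2\big)+O(\lambda^{-3}),\\
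\nabla^2u&=\Lambda\lambda^{-1}\chi\,\big(\cos(\lambda x_1)\,\theta_1^2+|\di x_2|^2\cos(\lambda x_2)\,\theta_2^2\big)+O(\lambda^{-2}).
\end{align*}
The transformation law $A_g=A_{\hat g}+\hat\nabla^2u+\di u^2-\frac12|\di u|^2_{\hat g}\,\hat g$, together with $\hat\nabla^2u-\nabla^2u=O(|\di u|^2)$ and $g-g_0=O(\lambda^{-3})$, gives
\[
A_g=g+\nabla^2u+\Lambda\lambda^{-2}\chi\cos(\lambda\rho)\,E+O(\lambda^{-3}).
\]
Taking the trace and integrating, $\MM_1(g)=1+O(\lambda^{-3})$. Therefore
\[
S=\nabla^2u+D,\qquad D=\Lambda\lambda^{-2}\chi\cos(\lambda\rho)\,E+O(\lambda^{-3}).
\]

We compute each $s_m$ up to $o(\lambda^{-4})$. Since $g\to g_0$ in $C^2$, formulas \eqref{eq_sigma2} and \eqref{eq_average} yield
\[
\lambda^4\int_M\sigma_2(S)\longrightarrow-\Lambda^2\int_M\chi^2\Big(\frac{|E|^2}4+\frac{n-1}2\big(1+|\di x_2|^2\big)\Big)\,\di v_{g_0}.
\]
For $m\ge3$ we have, pointwise,
\[
\sigma_m(S)=\sigma_m(\nabla^2u)+\langle T_{m-1}(\nabla^2u),D\rangle+O(\lambda^{-5}).
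\]
The curvature of $g$ is bounded, so by \eqref{eq_reilly} the integral of the first term is $O(\lambda^{-5})$. If $m\ge4$ the second term is $O(\lambda^{-5})$ as well, whence $s_m=O(\lambda^{-5})$. If $m=3$, the expression for $\nabla^2u$ shows that
\[
T_2(\nabla^2u)=\Lambda^2\lambda^{-2}\chi^2|\di x_2|^2\cos(\lambda x_1)\cos(\lambda x_2)\,\Pi+O(\lambda^{-3}).
\]
The function $\cos y_1\cos y_2\cos(y_1+y_2)$ has mean $1/4$, so \eqref{eq_average} gives
\[
\lambda^4\int_M\sigma_3(S)\longrightarrow\frac{n-2}4\,\Lambda^3\int_M\chi^3|\di x_2|^2\,\di v_{g_0}.
\]
Thus there are $\beta_2,\beta_3>0$, independent of $\Lambda$, such that $\lambda^4s_2\to-\beta_2\Lambda^2$ and $\lambda^4s_3\to\beta_3\Lambda^3$. By \eqref{eq_expansion},
\[
\lambda^4\Big(\frac{\MM_k(g_\lambda)}{\MM_1(g_\lambda)}-1\Big)\longrightarrow\frac{k-1}6\,\Lambda^2\big((k-2)\beta_3\Lambda-3\beta_2\big).
\]
Choosing $\Lambda=6\beta_2/\beta_3$, we obtain \eqref{eq_res} with $\kappa=\beta_2\Lambda^2/2$.
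\end{proof}

\begin{remark}
The metric $g_\lambda$ is conformal to $\hat g$, and $\hat g\to g_0$ in $C^3$. If $g_0$ is round, the Weyl and Cotton tensors of $g_\lambda$ therefore tend to zero uniformly. So \eqref{eq_quermass} is not restored by requiring these tensors to be small, in addition to curvature pinching.
\end{remark}

\section{Applications to the quermassintegral inequalities}\label{sec_appl}

\begin{proof}[Proof of Theorem \ref{teo_main}]
Since $\Gamma_k$ is open and $M$ is compact, there is $\eps\in(0,1)$ such that $g^{-1}(A_{g_0}-2\eps g_0)$ has eigenvalues in $\Gamma_k$ for every metric $g$ close enough to $g_0$ in $C^0$. If $A_{g_0}>0$ or $\Rm_{g_0}>0$, we also require $A_{g_0}>2\eps g_0$ or $\Rm_{g_0}>2\eps I$, respectively.

Let $g_j$ be given by Theorem \ref{teo_conc} with $L=j$ and $\delta=1/j$. By (i), for large $j$ the metric $g_j$ is $k$-admissible and has the stated positivity properties. In particular $\sigma_k(A_{g_j})>0$ on $M$, so (ii) implies that, for each $p>0$ and large $j$,
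\begin{equation}\label{eq_lower}
\int_M\sigma_k(A_{g_j})^{p/k}\,\di v_{g_j}\ge c\,j^{\,p-2}
\end{equation}
with $c>0$ independent of $j$. The volumes of $g_j$ converge to that of $g_0$. Taking $p=k$ and using (iii), we find
\[
\MM_k(g_j)\ge c\,j^{1-\frac2k},\qquad\MM_1(g_j)\le C,\qquad\MM_l(g_j)\le C\,j^{1-\frac2l}\quad\text{for }2\le l<k .
\]
As $k\ge3$, all the ratios $\MM_k(g_j)/\MM_l(g_j)$ diverge.
\end{proof}

The hypothesis $k\ge3$ was only used in the last sentence, so \eqref{eq_lower} and the bound on $\MM_1(g_j)$ hold for every $k$.

\begin{proof}[Proof of Corollary \ref{cor_exponent}]
Here $k\ge2$, because $n\ge3$. A $k$-admissible metric with $k\ge n/2$ has $\Ric>0$ by \cite{GVW}. Applying \eqref{eq_sigma2} with $\Delta u=\tr S$ gives $s_2\le0$, that is, $\MM_2\le\MM_1$, which is the inequality of \cite{DT}. If $p\le2$, the inequalities of H\"older and Maclaurin bound the left-hand side of \eqref{eq_Lp} by $\MM_2(g)$, and \eqref{eq_Lp} follows. If $p>2$, by \eqref{eq_lower} the left-hand side diverges along the sequence $g_j$, while $\MM_1(g_j)$ stays bounded.
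\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_total}]
Construct $g_j$ as in the proof of Theorem \ref{teo_main}, starting from the round metric. Then $g_j$ has positive curvature operator and is $n$-admissible, so \eqref{eq_lower} holds for every $k$. It remains to take $p=n/2>2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo_local}]
The inequalities are invariant under scaling, since $\MM_k(tg)=\MM_k(g)/t$. If $g$ is close enough to $g_0$ in $C^3$, the rescaled metric $\MM_1(g)\,g$ has $\MM_1=1$, uniformly bounded Weyl tensor and arbitrarily small $\|S\|_{C^1}$. It thus satisfies \eqref{eq_pinch}. Since $S\equiv0$ only for Einstein metrics, (i) follows from Theorem \ref{teo_pinch}.

For (ii), take the metrics of Theorem \ref{teo_res} with $\lambda=j$ large. They are bounded in $C^3$ and converge to $g_0$ in $C^2$, hence in $C^{2,\alpha}$ for every $\alpha<1$. In particular, they are $n$-admissible. The coefficient $(k-1)(2k-5)$ in \eqref{eq_res} equals $0$ for $k=1$ and $-1$ for $k=2$, and it is positive and strictly increasing for $k\ge3$. This gives the stated ordering.
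\end{proof}

\end{document}
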